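# OUTLIER ROBUST SMOOTHING OF IMAGES WITH EDGES AND CORNERS: THE EXACT RISK OF MEAN CURVATURE MOTION AND OF THE GRAIN FILTER

Claude

*Autonomous unpublished manuscript*

Mean curvature motion, the continuum limit of iterated median filtering, and the grain filter are classical means of removing outliers without blurring edges. We determine their worst-case mean squared error, up to constant factors, for piecewise Lipschitz $n\times n$ images with corners. At smoothing scale $\rho$ it is $\min\{1,\rho^{-3/2}+\rho^2/n^2\}$, so the best rate is $n^{-6/7}$. Mean curvature motion, started from the piecewise affine interpolant of the data, therefore beats linear filtering. This answers a question of Arias-Castro and Donoho. The exponent comes from critical percolation, and no smoother that deletes small level sets one by one can improve it. The grain filter also preserves corners of every angle on the pixel scale. Both methods have the smallest possible bias under any fraction of outliers below one half. A multiscale median smoother keeps these properties and reaches the minimax rate $n^{-1}$.

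**1. Introduction.** An image smoother is expected to do three things at once:

- reduce the background noise at a fast rate;
- discard outliers;
- leave edges and corners where they are.

Hillebrand and Müller [14] showed that the last two aims are compatible. Their *TM*-smoother trims a fraction $l$ of each window and then moves to a local mode. Its two guarantees compete, however. The lower bound on the breakdown point is $l$, whereas a corner of angle $\alpha$ is shown to survive only if $l$ is below a multiple of $\alpha$. The corner theorem also requires noise whose range is smaller than the jump, and it gives no rate.

Rates for robust filters were studied by Arias-Castro and Donoho [3]. For piecewise Lipschitz images, they found that the median filter has the same risk $n^{-2/3}$ as linear filtering, and that two medians at different scales achieve $n^{-6/7}$. The minimax rate is $n^{-1}$ [17]. They called the belief that nonlinear diffusions beat linear filtering the *PDE folk theorem*, and they left it open for their main example, mean curvature motion (MCM). This equation is the limit of iterated medians with shrinking windows [3, 18] and is a basic contrast invariant smoother [1]. To our knowledge, no rate has been obtained for it since. Theory exists for other nonlinear methods, such as adaptive windows [22], patch comparisons [5, 26] and total variation penalties [20, 28].

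We find the risk of MCM up to constants, for every stopping time. The folk theorem turns out to be true, but MCM is not minimax. The same risk formula holds for the grain filter [6, 27], which in addition preserves all corners, with no trade-off against robustness.

The reason is that neither method averages. Each treats the connected pieces of a level set separately and deletes the small ones. At a level $\delta$ above the true gray value, these pieces are subcritical percolation clusters, of size about $\delta^{-4/3}$ at most. Smoothing at scale $\rho$ thus leaves noise of size $\rho^{-3/4}$, where an average would leave $\rho^{-1}$.

The idea that the percolation length governs the coarsening of a slightly biased random pattern goes back to a heuristic of Fisher and Huse [12]. The independent shrinking of percolation hulls under curvature flow was used in [2]. In statistics, cluster sizes have been used to tune area filters [7] and to detect objects [4, 19]. These works do not give the risk of a reconstruction.

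Section 2 defines the smoothers and Section 3 the model. Rates and corner preservation are treated in Section 4, and robustness in Section 5. Sections 6 and 7 discuss computation and the limits of the results. The proofs are in the Appendix.

**2. The smoothers.** Lengths are measured in pixels. The picture is $S=[1/2,n+1/2]^2$, its pixels are the points of $S\cap\mathbb Z^2$, and the true image is $m:S\to[0,1]$. We observe a real number $Y_v$ at each pixel and put $Y_v=0$ at the other sites of $\mathbb Z^2$. All estimates are truncated to $[0,1]$. Open discs are written $B(x,s)$.

Cut every unit square of $\mathbb Z^2$ along the diagonal $(1,1)$. Each site then has six neighbors, and the resulting graph is the triangular lattice. A *cluster* of a set of sites is a connected component in this graph. Diameters are Euclidean.

DEFINITION 1. Let $u_0$ be the continuous function which is affine on each triangle and equals $Y_v$ at each site $v$. Let $u$ be the viscosity solution [10] of
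$$
u_t=|\nabla u|\,\operatorname{div}\frac{\nabla u}{|\nabla u|},\qquad u(0,\cdot)=u_0. \tag{1}
$$
The *MCM-smoother* at scale $\rho>0$ is $\hat m(x)=u(\rho^2,x)$.

DEFINITION 2. Call a connected set of sites *large* if its bounding box has a side of length at least $\rho$. With $\pi$ ranging over the large sets containing $x$, put
$$
\gamma_\rho Y(x)=\max_\pi\min_{v\in\pi}Y_v,\qquad \varphi_\rho Y(x)=\min_\pi\max_{v\in\pi}Y_v .
$$
The *grain filter* at scale $\rho$ is $\hat m=\varphi_\rho(\gamma_\rho Y)$.

Thus $\gamma_\rho$ erases the small bright clusters at every level, and $\varphi_\rho$ erases the small dark ones.

The third smoother serves as a benchmark. For $w=1,2,4,\dots$ with $w\le\sqrt n$, divide $\mathbb Z^2$ into $w\times w$ blocks. For a block $Q$ meeting $S$, let $M(Q)$ be the lower median of its observations, truncated to $[0,1]$. Fix $q\in[1,\infty]$, and put $\psi(s)=s^2$ for $s\le q$ and $\psi(s)=\infty$ for $s>q$. With $s_Q=\operatorname{dist}(x,Q)/w$, define
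$$
I_w^-(x)=\min_Q\Big\{M(Q)+\frac{\psi(s_Q)}w\Big\},\qquad I_w^+(x)=\max_Q\Big\{M(Q)-\frac{\psi(s_Q)}w\Big\}.
$$
The block containing $x$ shows that $I_w^-(x)\le I_w^+(x)$.

DEFINITION 3. The *clipped median smoother* starts from $Y_x$. For $w=1,2,4,\dots$ in turn, it moves the current value to the nearest point of $[I_w^-(x),I_w^+(x)]$.

The use of intervals at increasing scales resembles the rule of Goldenshluger and Nemirovski [13]. Medians of neighboring patches were compared in [26].

**3. Edges, corners and noise.** Fix $L>0$, $\theta\in(0,1/2]$ and $\Lambda>0$. The class $\mathcal M$ consists of the images for which there is a closed *edge set* $\Gamma$, with $\partial S\subset\Gamma\subset S$, that has the following properties. Here $r(x)=\operatorname{dist}(x,\Gamma)$.

($\mathcal B1$) $|m(x)-m(y)|\le L|x-y|/n$ whenever the segment $[x,y]$ lies in $S\setminus\Gamma$.

($\mathcal B2$) For each pixel $x\notin\Gamma$ there is a unit vector $e$ such that $B(x+\sigma e,\theta\sigma)$ misses $\Gamma$ for $0<\sigma\le\theta n$.

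($\mathcal B3$) For $R,s\ge1$, a disc of radius $R$ contains at most $\Lambda Rs$ pixels with $r(x)\le s$.

($\mathcal B4$) There is a nonempty set of at most $\Lambda$ *corners* in $S$ with the following property, where $D(x)$ is the distance to the nearest corner. For each pixel with $0<r(x)\le\theta n/2$, some disc $B'$ of radius $\theta n$ contains $B(x,r(x))$, and $B'\cap B(x,\theta D(x))$ misses $\Gamma$.

These conditions bound the slope of the image, the sharpness of the corners, the length of the edges and their curvature. Take any finite system of simple $C^2$ arcs in the unit square, including its sides, which meet only at their endpoints and there at nonzero angles. After scaling by $n$, it satisfies ($\mathcal B2$)–($\mathcal B4$) with constants independent of $n$. In particular, junctions and arbitrarily small jumps are allowed. We take $\theta$ small and $\Lambda$ large enough that $\Gamma=\partial S$ and the polygons in the proof of Proposition 1 are admissible. Condition ($\mathcal B4$) is used only for MCM.

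Our general assumption on the noise concerns only its central quantiles.

($\mathcal A$) There are constants $b\ge0$ and $c_0>0$, and independent pairs $(\xi_v^-,\xi_v^+)$ of extended real random variables, such that $\xi_v^-\le Y_v-m(v)\le\xi_v^+$ at every pixel and
$$
P(\xi_v^+>b+\delta)\le\tfrac12-c_0\delta,\qquad P(\xi_v^-<-b-\delta)\le\tfrac12-c_0\delta\qquad(0\le\delta\le1).
$$

No moments are needed. The number $b$ is the bias that outliers can cause; see Section 5. The lower bounds use the following special case, in which $b=0$.

($\mathcal A_0$) The errors $Y_v-m(v)$ are i.i.d. with median $0$ and a bounded density $f$ which is continuous and positive at $0$.

We measure the risk by
$$
R_b(\hat m,m)=\frac1{n^2}\sum_{x\text{ pixel}}E\big(|\hat m(x)-m(x)|-b\big)_+^2 .
$$
Thus $R_0$ is the mean squared error, and $\sqrt{R_0}\le b+\sqrt{R_b}$. The constants $c,C>0$ depend only on $L,\theta,\Lambda,c_0$ and, where they occur, on $f$, $\kappa$ and a finite $q$. They never depend on $n$ or $\rho$.

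**4. Rates and corner preservation.**

4.1. *The exact risk.* The following theorem is the main result.

THEOREM 1. *Let $\hat m_\rho$ be either the MCM-smoother or the grain filter at scale $\rho>0$.*

(a) *Under* ($\mathcal A$), *every $m\in\mathcal M$ satisfies $R_b(\hat m_\rho,m)\le C(\rho^{-3/2}+\rho^2/n^2)$.*

(b) *Under* ($\mathcal A_0$), *uniformly in $n$ and $\rho$,*
$$
\sup_{m\in\mathcal M}R_0(\hat m_\rho,m)\asymp\min\Big\{1,\ \rho^{-3/2}+\frac{\rho^2}{n^2}\Big\}.
$$
*In particular,*
$$
\inf_{\rho>0}\,\sup_{m\in\mathcal M}R_0(\hat m_\rho,m)\asymp n^{-6/7},
$$
*and this rate is attained for $\rho\asymp n^{4/7}$.*

The rate is $n^{-2/(1+\nu)}$, where $\nu=4/3$ is the correlation length exponent of planar percolation. So MCM beats linear filtering because $\nu<2$, and it is not minimax because $\nu>1$. The two-scale median of [3] has the same rate, but there it comes from a different balance, with a largest window of $n^{3/7}$ pixels.

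4.2. *A barrier.* The lower bound rests on one property that the two smoothers share.

DEFINITION 4. Let $\kappa\ge1$. An estimator is a *level-line smoother* of scale $\rho$ if the following holds for all data, all $a\ge0$ and all pixels $x$. If every cluster of $\{Y>a\}$ that has a site within distance $\kappa\rho+2$ of $x$ has diameter at most $\rho/\kappa-3$, then $\hat m(x)\le a$.

Such a smoother deletes small clusters even when together they fill most of the neighborhood. A median filter does not.

THEOREM 2. *The MCM-smoother and the grain filter are level-line smoothers with $\kappa=2$. Under* ($\mathcal A_0$), *for every level-line smoother of scale $\rho$ there is an image $m\in\mathcal M$ with $\Gamma=\partial S$ such that*
$$
R_0(\hat m,m)\ge c\min\{1,\rho^{-3/2}+\rho^2/n^2\}\ge c\,n^{-6/7}.
$$

4.3. *Corners.* Even without noise, MCM rounds a corner over a distance proportional to $\rho$. The grain filter does not.

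THEOREM 3. *Let* ($\mathcal A$), ($\mathcal B1$) *and* ($\mathcal B2$) *hold, and let $\rho\le\theta n/4$. For every pixel $x$ and every $\delta>0$, the grain filter satisfies*
$$
P\big(|\hat m(x)-m(x)|>b+6L\rho/n+\delta\big)\le C\exp\big(-c\min\{r(x),\rho\}\,\delta^{4/3}\big).
$$

Let $\rho\to\infty$ and $\rho/n\to0$. Then the error is at most $b+o_P(1)$ along any sequence of pixels with $r(x)\to\infty$, however slowly. This includes pixels in the tip of a corner, and the filter does not need to know the angle.

The next result shows that the barrier of Theorem 2 is not the price of robustness or of corner preservation.

THEOREM 4. *Let* ($\mathcal A$) *and* ($\mathcal B1$)–($\mathcal B3$) *hold. Put $\beta=2/3$ if $q=\infty$, and $\beta=1$ if $4/\theta\le q<\infty$. For every pixel $x\notin\Gamma$ and every $\lambda>0$, the clipped median smoother satisfies*
$$
P\big(|\hat m(x)-m(x)|>b+\lambda\{r(x)^{-\beta}+n^{-1/2}\}\big)\le Ce^{-c\lambda^2}.
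$$
*Moreover, $R_b(\hat m,m)\le C/n$.*

For Gaussian noise, the rate $n^{-1}$ cannot be improved even without edges [17, 24]. The term $1/r(x)$ is also necessary.

PROPOSITION 1. *Let the errors be i.i.d. centered Gaussian, and let $r$ be an integer with $1\le r\le n/20$. There are two images in $\mathcal M$ and a pixel $x$, at distance at least $r$ from both edge sets, such that every estimator has $P(|\hat m(x)-m(x)|\ge c/r)\ge1/4$ for one of the two images.*

In particular, the recovery of the corner pixel itself, obtained in [14] for bounded noise, is impossible for Gaussian noise.

**5. Robustness.** Let the background noise be i.i.d. with distribution function $F$ and a positive, continuous, symmetric, unimodal density $f$. Let each pixel be an outlier with probability $\varepsilon<1/2$, independently of the other pixels and of the noise. The values of the outliers are arbitrary and may depend on all the other data. Taking $\xi_v^\pm=\pm\infty$ at the outliers gives ($\mathcal A$) with
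$$
b=b(\varepsilon)=F^{-1}\Big(\frac1{2(1-\varepsilon)}\Big).
$$
This is Huber's minimax bias for estimating one location parameter [15]. For smooth regression functions, the order of the contamination error was found in [9]. Here the exact constant is attained in the presence of edges and corners.

COROLLARY 1. *In this model, $\sqrt{R_0}\le b(\varepsilon)+Cn^{-3/7}$ on $\mathcal M$ for the MCM-smoother and the grain filter with $\rho=n^{4/7}$. For the clipped median smoother with $q\ge4/\theta$, we have $\sqrt{R_0}\le b(\varepsilon)+Cn^{-1/2}$. If $b(\varepsilon)\le1/2$, no estimator has worst-case $\sqrt{R_0}$ below $b(\varepsilon)$.*

None of the smoothers uses $\varepsilon$ or $F$, and the admissible $\varepsilon$ does not depend on the angles. Suppose instead that the outliers are independently black or white with equal probabilities. Then ($\mathcal A$) holds with $b=0$ for every $\varepsilon<1$, and the rates are those of clean data.

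**6. Computational aspects.** The grain filter is computed by sorting the pixels and merging clusters while recording their bounding boxes. For the clipped median smoother with $q=\infty$, the functions $I_w^\pm$ are quadratic distance transforms, which take linear time [11]. Both methods need $O(n^2\log n)$ operations.

**7. Conclusion.** Mean curvature motion improves on linear filtering, by an amount fixed by a percolation exponent. The grain filter has the same risk and also keeps the corners. Neither is minimax, but robustness, corner preservation and the minimax rate can be had together.

Theorem 1 concerns the exact solution of (1) for the interpolation in Definition 1. It does not cover other interpolations or finite difference schemes, which can change the connectivity of the level sets. The risk of a fixed median window iterated on the pixel grid remains open.

## APPENDIX A: PROOFS

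Errors never exceed $1$. Hence tail bounds need only be proved for $\delta\le1$, and a bound whose right-hand side exceeds a fixed positive constant holds after enlarging $C$.

Two elementary facts will be used repeatedly. If $N\ge1$ and $P(X>\omega+\delta)\le N\exp(-cs\delta^{4/3})$ for all $\delta>0$, then
$$
EX_+^2\le C\omega^2+C\big((1+\log N)/s\big)^{3/2}. \tag{A.1}
$$
By ($\mathcal B3$) and a dyadic decomposition,
$$
\sum_{x\text{ pixel}}(1+r(x))^{-p}\le C_p\,n\qquad\text{for }p>1. \tag{A.2}
$$

We need the following results on percolation. Let the sites of the triangular lattice be open independently with probability $1/2-\eta$, where $0<\eta\le1/2$. Consider an $s\times ks$ rectangle with sides parallel to the axes, for integers $s,k\ge1$.

(P1) An open path in the rectangle joins its two long sides with probability at most $C_k\exp(-c_ks\eta^{4/3})$.

(P2) There is an absolute constant $c_1\in(0,1/4]$ such that, if $\eta\le c_1s^{-3/4}$, an open path in the rectangle joins its two short sides with probability at least $c_k>0$.

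With the characteristic length $\ell$ in place of $\eta^{-4/3}$, (P1) is the uniform exponential decay in [21], Lemma 39, and (P2) is the Russo–Seymour–Welsh bound below $\ell$ in [21], Section 3. Kesten's relation ([16]; [21], Proposition 34) states that $\eta\ell^2\pi_4(\ell)\asymp1$, where $\pi_4$ is the critical four-arm probability. Du, Gao, Li and Zhuang ([8], Theorem 1.3), sharpening [23], proved that $\pi_4(\ell)\asymp\ell^{-5/4}$. Hence $\ell\asymp\eta^{-4/3}$.

LEMMA A.1. *Assume* ($\mathcal A$). *Let $U$ lie in a disc of radius $R$, and let $s>0$ and $0<\delta\le1$. Suppose that the $3s$-neighborhood of $U$ lies in $S$ and that $|m-\mu|\le\omega$ there. Put $a^\pm=\mu\pm(b+\omega+\delta)$. With probability at least*
$$
1-C(1+R/s)^2\exp(-cs\delta^{4/3}),
$$
*all clusters of $\{Y>a^+\}$ and of $\{Y<a^-\}$ that meet $U$ have diameter at most $4s$.*

PROOF. We may assume $s\ge10$. Cover $U$ by at most $C(1+R/s)^2$ discs $B(z,s)$ with $z\in U$. Suppose that a cluster meets $B(z,s)$ and leaves $B(z,2s)$. It then contains a path from $\|v-z\|_\infty<s$ to $\|v-z\|_\infty\ge\sqrt2s$. This path joins the long sides of one of four rectangles in $B(z,3s)$ whose side lengths are comparable to $s$.

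In these rectangles, $Y_v>a^+$ implies $\xi_v^+>b+\delta$. The latter events are independent, and each has probability at most $1/2-c_0\delta$. Now apply (P1) and a union bound. The set $\{Y<a^-\}$ is treated in the same way. $\square$

For equation (1) we use three results of Evans and Spruck [10].

- Continuous initial data that are constant outside a disc have a unique solution that is constant for large $|y|+t$ (Theorems 3.2 and 4.2).
- Sub- and supersolutions of this type that are ordered at $t=0$ remain ordered (Theorem 3.2).
- If $u$ is a solution, then so is $\Psi(u)$ for every continuous $\Psi$, monotone or not (Theorem 2.8).

LEMMA A.2. *Let $g:\mathbb R^2\to\mathbb R$ be convex, of at most quadratic growth, and such that $g(y)\to\infty$ as $|y|\to\infty$. Put $K=\{g\le0\}$, and let $W\sim N(0,2\rho^2I)$. Suppose that $Eg(x+W)\le0$ and that every cluster of $\{Y>a\}$ with a site within distance $2$ of $K$ has diameter at most $\rho-3$. Then $u(\rho^2,x)\le a$. The corresponding condition on $\{Y<a\}$ gives $u(\rho^2,x)\ge a$.*

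PROOF. *Step 1. Disjoint pieces evolve separately.* Let $v_0,v_0'\ge0$ be initial data with $v_0v_0'=0$, and let $h$ be the solution starting from $v_0-v_0'$. Then $h_+$, $(-h)_+$ and $|h|$ are the solutions starting from $v_0$, $v_0'$ and $v_0+v_0'$. So the solution for the sum is the sum of the solutions.

Each component of $\{u_0>a\}$ lies within distance $\sqrt2$ of a single cluster of $\{Y>a\}$. Hence the components $P_1,\dots,P_k$ that meet $K$ have diameter at most $\rho$. Write
$$
(u_0-a)_+=v_0^1+\dots+v_0^k+v_0^*,\qquad v_0^j=(u_0-a)1_{P_j}.
$$
These functions are continuous and nonnegative, they are positive on disjoint sets, and $v_0^*$ vanishes on $K$. The corresponding solutions therefore satisfy $(u-a)_+=v^1+\dots+v^k+v^*$.

*Step 2. Supersolutions.* Suppose that $G$ is smooth for $t>0$ and that
$$
G_t\ge\Delta G-e^\top(D^2G)e\qquad\text{for all unit vectors }e. \tag{A.3}
$$
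Then $\Psi(G)$ is a supersolution of (1) for every smooth, bounded, nondecreasing $\Psi$. Indeed, take $e=\nabla G/|\nabla G|$, or any unit vector if $\nabla G=0$. The terms containing $\Psi''$ cancel, so $\Psi(G)$ satisfies the inequality in (A.3) for this $e$. This is the required condition.

*Step 3. The small pieces vanish.* Let $z\in P_j$. The function $G=-|y-z|^2-2t$ satisfies (A.3). Take $\Psi=0$ on $(-\infty,-2\rho^2]$ and $\Psi=\max v_0^j$ on $[-\rho^2,\infty)$. Then $v_0^j\le\Psi(G(0,\cdot))$, and comparison gives $v^j(\rho^2,\cdot)=0$.

*Step 4. The rest does not reach $x$.* Let $G$ solve the heat equation $G_t=\Delta G$ with initial value $g$. It is convex in $y$, so it satisfies (A.3). It tends to infinity with $|y|+t$, and $G(\rho^2,x)=Eg(x+W)\le0$.

Given $\tau>0$, there is $\tau'>0$ such that $g\ge\tau'$ on the closed set $\{v_0^*\ge\tau\}$. Take $\Psi=\tau$ on $(-\infty,0]$ and $\Psi=\tau+\max v_0^*$ on $[\tau',\infty)$. Then $v_0^*\le\Psi(g)$, and comparison gives $v^*(\rho^2,x)\le\tau$. Let $\tau\to0$.

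The last assertion of the lemma follows by considering $-u$. $\square$

PROOF OF THEOREM 1(a) FOR MCM. We may assume $15\le\rho\le\theta n/16$. Write $r=r(x)$, $D=D(x)$ and $X=|\hat m(x)-m(x)|-b$. We distinguish three kinds of pixels.

*Interior pixels.* Suppose $r\ge4\rho$. Take $g(y)=|y-x|^2-4\rho^2$, so that $Eg(x+W)=0$. Apply Lemma A.1 to the closed disc with center $x$ and radius $2\rho+2$, with $s=\rho/5$, $\mu=m(x)$ and $\omega=3L\rho/n$. Since $4s\le\rho-3$, Lemma A.2 gives $P(X>\omega+\delta)\le C\exp(-c\rho\delta^{4/3})$. By (A.1),
$$
EX_+^2\le C(\rho^{-3/2}+\rho^2/n^2).
$$

*Exceptional pixels.* Let $C_1\ge6/\theta$ be a large constant. Call a pixel exceptional if
$$
r\le C_1(1+\rho^2/n),\qquad\text{or}\qquad D\le C_1\rho,\qquad\text{or}\qquad r\le C_1\rho^3/D^2 .
$$
By ($\mathcal B3$), the first condition holds for at most $C(n+\rho^2)$ pixels. The second holds for at most $C\rho^2$ pixels.

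Consider the pixels that satisfy only the third condition and have $2^j\rho\le D<2^{j+1}\rho$. They satisfy $1\le r\le C_1\rho4^{-j}$, and they lie in at most $\Lambda$ discs of radius $2^{j+1}\rho$. By ($\mathcal B3$), there are at most $C\rho^22^{-j}$ of them. Summing over $j\ge0$, we see that the exceptional pixels contribute at most $C(1/n+\rho^2/n^2)$ to the risk.

*Edge pixels.* Suppose that $r<4\rho$ and that $x$ is not exceptional. Put $d=\min\{\theta D,(\rho n)^{1/2}\}$, so that $d\ge4\rho>r$. Let $B'=B(z,R)$, with $R=\theta n$, be the disc from ($\mathcal B4$). Then $|x-z|\le R-r$ and $r\le R/4$. Define $g=\max\{g_1,g_2\}$, where
$$
g_1(y)=\frac{|y-z|^2-|x-z|^2}{2R}-\frac r4,\qquad g_2(y)=|y-x|-\frac d2 .
$$
On $K=\{g\le0\}$ we have $|y-z|^2\le(R-r)^2+Rr/2\le(R-r/2)^2$. Hence the open $r/2$-neighborhood of $K$ lies in $B'\cap B(x,d)$. This set is convex, contains $x$ and misses $\Gamma$. On it, $|m-m(x)|\le\omega:=L(\rho/n)^{1/2}$.

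Next,
$$
g_1(x+W)=\frac{\langle x-z,W\rangle}R+\frac{|W|^2}{2R}-\frac r4 .
$$
This has mean $2\rho^2/R-r/4$, and it is at least $-|W|-d/4$. Therefore $(g_2-g_1)(x+W)\le2|W|-d/4$. Using $g=g_1+(g_2-g_1)_+$ and the inequality $(s-t)_+\le s^3/t^2$ for $s\ge0$, $t>0$, we obtain
$$
Eg(x+W)\le\frac{2\rho^2}R-\frac r4+\frac{C\rho^3}{d^2}\le C\Big(\frac{\rho^2}n+\frac{\rho^3}{D^2}\Big)-\frac r4 .
$$
Here $C$ does not depend on $C_1$. The right-hand side is therefore negative if $C_1$ is large enough.

Apply Lemma A.1 to the closed $2$-neighborhood of $K$, with $s=r/20$ and $\mu=m(x)$. This is allowed because $3s+2<r/2$. Since also $4s\le\rho-3$, Lemma A.2 gives $P(X>\omega+\delta)\le Cn^2\exp(-cr\delta^{4/3})$. By (A.1),
$$
EX_+^2\le C\rho/n+C(\log n/r)^{3/2}.
$$
There are at most $Cn\rho$ edge pixels. By (A.2), they contribute at most $C\rho^2/n^2+C(\log n)^{3/2}/n$ to the risk.

Finally, $\rho^{-3/2}+\rho^2/n^2\ge n^{-6/7}$ for every $\rho$. This absorbs the terms $1/n$ and $(\log n)^{3/2}/n$. $\square$

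PROOF OF THEOREM 3. Put $r=\min\{r(x),\rho\}$. We may assume that $r$ exceeds a large constant and that $r\delta^{4/3}\ge1$. With $e$ as in ($\mathcal B2$), let
$$
V=B(x,r)\cup\bigcup_{0<\sigma\le4\rho}B(x+\sigma e,\theta\sigma).
$$
Every point of $V$ is joined to $x$ by a segment that misses $\Gamma$ and has length at most $6\rho$. Hence $|m-m(x)|\le\omega:=6L\rho/n$ on $V$. Considering $\sigma<r/3$ and $\sigma\ge r/3$ separately, we find
$$
B\big(x+\sigma e,\ \theta(r+\sigma)/4\big)\subset V\qquad(0\le\sigma\le4\rho). \tag{A.4}
$$

Choose a lattice path $\pi$ which starts at $x$, stays within distance $2$ of the segment $[x,x+4\rho e]$, and ends at distance at least $3\rho$ from $x$. For $j\ge0$ with $2^jr\le5\rho$, let $U_j$ be the closed $2$-neighborhood of the part of this segment where $2^jr\le r+\sigma<2^{j+1}r$. Put $s_j=\theta2^jr/40$. The sets $U_j$ cover $\pi$, and $4s_j\le\rho/4$. By (A.4), the $3s_j$-neighborhood of $U_j$ lies in $V$.

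Let $a^\pm=m(x)\pm(b+\omega+\delta)$. By Lemma A.1, outside an event of probability
$$
C\sum_{j\ge0}\exp(-c2^jr\delta^{4/3})\le C\exp(-cr\delta^{4/3}),
$$
all clusters of $\{Y>a^+\}$ and of $\{Y<a^-\}$ that meet $\pi$ have diameter at most $\rho/4$. We show that then $a^-\le\hat m(x)\le a^+$.

No cluster of $\{Y>a^+\}$ that meets $\pi$ is large, so $\gamma_\rho Y\le a^+$ on $\pi$. Since $\pi$ is large and contains $x$, we get $\hat m(x)\le a^+$.

For the other inequality, call a site *dark* if $Y<a^-$, and *bright* otherwise. Fill the holes of each dark cluster that meets $\pi$. Two filled clusters are either nested, or disjoint and not adjacent. Let $K_1,\dots,K_k$ be the maximal ones, and let $\partial K_i$ be the set of sites outside $K_i$ that are adjacent to it. The set $\partial K_i$ is bright. It is also connected, because the lattice is a triangulation [25]. Moreover, $K_i\cup\partial K_i$ has diameter less than $\rho/2$. Put
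$$
H=\Big(\pi\setminus\bigcup_iK_i\Big)\cup\bigcup_i\partial K_i .
$$
This set is bright. It is connected, since each passage of $\pi$ through $K_i$ can be replaced by a detour in $\partial K_i$. It comes within $\rho/2$ of both ends of $\pi$, so it has diameter at least $2\rho$ and is large. Hence $\gamma_\rho Y\ge a^-$ on $H$.

Every large set containing $x$ meets $H$. Indeed, either $x\in H$, or $x$ lies in some $K_i$, and then the set must leave $K_i$ through $\partial K_i$. Therefore $\hat m(x)\ge a^-$. $\square$

PROOF OF THEOREM 1(a) FOR THE GRAIN FILTER. We may assume $1\le\rho\le\theta n/4$. By Theorem 3 and (A.1),
$$
E\big(|\hat m(x)-m(x)|-b\big)_+^2\le C\big\{\rho^2/n^2+\rho^{-3/2}+(1+r(x))^{-3/2}\big\}.
$$
By (A.2), the last term contributes at most $C/n$ to the risk, and this is absorbed as before. $\square$

PROOF OF THEOREM 2. For MCM, the property in Definition 4 follows from Lemma A.2 with $g(y)=|y-x|^2-4\rho^2$. For the grain filter, the hypothesis of Definition 4 gives $\gamma_\rho Y\le a$ on the horizontal path of $\lceil\rho\rceil$ steps starting at $x$. This path is large, so $\hat m(x)\le a$.

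Now let $\hat m$ be any level-line smoother. Put
$$
s=\max\{1,\lfloor\rho/(16\kappa)\rfloor\},\qquad\delta=\frac{c_1s^{-3/4}}{1+\|f\|_\infty},\qquad a=\tfrac12-\delta .
$$
Call a site *low* if $Y\le a$. A pixel with $m=1/2$ is low with probability at least $1/2-c_1s^{-3/4}\ge1/4$. Sites outside $S$ are always low.

Suppose first that $\rho<16\kappa$, and take $m\equiv1/2$. With probability at least $c$, all sites within distance $\kappa\rho+2$ of $x$ are low. Then $\hat m(x)\le1/2-\delta$, and so $R_0\ge c$.

Suppose next that $\rho>5\kappa n$. All clusters of $\{Y>0\}$ lie in $S$ and so have diameter at most $\rho/\kappa-3$. Hence $\hat m\equiv0$, and $R_0=1/4$ for $m\equiv1/2$.

It remains to treat $16\kappa\le\rho\le5\kappa n$. Here $s\asymp\rho$ and $s\le5n/16$. Call the strips $\mathbb R\times[4js,4js+s]$ and $[4js,4js+s]\times\mathbb R$, for $j\in\mathbb Z$, *corridors*, and let $T$ be their union. Define
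$$
m(y)=\frac12+\frac{\min\{L,1\}}{2n}\operatorname{dist}(y,T).
$$
This image belongs to $\mathcal M$, with $\Gamma=\partial S$.

Fix a pixel $x$, and consider the square with center $x$ and half side $\lceil\kappa\rho+2\rceil+10s$. Let $E_x$ be the event that each corridor meeting this square contains a low path running from one side of the square to the opposite side. The number of these corridors is bounded, and so is the ratio of the side of the square to $s$. By (P2) and the Harris inequality, $P(E_x)\ge c$.

Any site within distance $\kappa\rho+2$ of $x$ lies in a square of side $9s$ whose four sides run along corridors that do not contain the site. On $E_x$, planarity confines a cluster of $\{Y>a\}$ through that site to this square. Its diameter is therefore at most $13s\le\rho/\kappa-3$. Hence $\hat m(x)\le1/2-\delta$ on $E_x$.

A fraction at least $1/49$ of the pixels have both coordinates in $[2s,3s]$ modulo $4s$. These pixels satisfy $\operatorname{dist}(x,T)\ge s$, so on $E_x$ the error there is at least $\delta+cs/n$. Thus
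$$
R_0\ge c(\delta+s/n)^2\ge c(\rho^{-3/2}+\rho^2/n^2).\qquad\square
$$

Theorem 1(b) follows from Theorem 1(a), Theorem 2 and the bound $R_0\le1$.

PROOF OF THEOREM 4. We may assume that $r=r(x)\ge3$, that $n\ge9/\theta^4$, and that $\lambda$ exceeds a large constant. We treat upward deviations; the downward ones are symmetric. For a $w\times w$ block $Q\subset S$, Hoeffding's inequality and ($\mathcal A$) give
$$
P\big(M(Q)>\max_Qm+b+\delta\big)\le\exp(-2c_0^2\delta^2w^2)\qquad(\delta>0). \tag{A.5}
$$
For $\delta>1$ the event is empty.

Let $w_*$ be the largest scale $w\le\sqrt n$ with $(\min\{q,\sqrt w\}+2)w\le r$. Then $1/w_*\le C(r^{-\beta}+n^{-1/2})$. After the step at scale $w_*$, the current value is at most $I^+_{w_*}(x)$. A later step at scale $w$ can raise it only as far as $I_w^-(x)$. Therefore
$$
\hat m(x)\le\max\Big\{I_{w_*}^+(x),\ \max_{w>w_*}I_w^-(x)\Big\}. \tag{A.6}
$$

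First take $w=w_*$. A block with $s_Q>\min\{q,\sqrt w\}$ contributes a value at most $0$ to $I_w^+(x)$. Every other block lies in $B(x,r)$. Since $w^2\le n$, we have $m\le m(x)+L(s_Q+2)/w$ on such a block. At most $C(j+1)$ blocks have $j\le s_Q<j+1$. For large $\lambda$, we also have $\lambda+s^2-L(s+2)\ge(\lambda+s^2)/2$ for all $s\ge0$. Hence (A.5) gives
$$
P\big(I_{w_*}^+(x)>m(x)+b+\lambda/w_*\big)\le C\sum_{j\ge0}(j+1)e^{-c(\lambda+j^2)^2}\le Ce^{-c\lambda^2}.
$$

Now let $w>w_*$, and put $\sigma=3w/\theta\le\theta n$. Take $e$ from ($\mathcal B2$), and let $Q$ be the block containing a site nearest to $x+\sigma e$. Then $Q\subset B(x+\sigma e,\theta\sigma)$ and $s_Q\le4/\theta\le q$. Hence $\max_Qm\le m(x)+C/w$ and $I_w^-(x)\le M(Q)+C/w$. By (A.5),
$$
P\big(I_w^-(x)>m(x)+b+\lambda/w_*\big)\le\exp(-c\lambda^2w^2/w_*^2).
$$
Summing over the dyadic $w$ and using (A.6) proves the tail bound. Integrating it gives
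$$
E\big(|\hat m(x)-m(x)|-b\big)_+^2\le C\big\{(1+r(x))^{-2\beta}+1/n\big\}.
$$
Since $2\beta>1$, the risk bound follows from (A.2). $\square$

PROOF OF PROPOSITION 1. Let $Q$ be a square of side about $n/2$ in the middle of $S$, with sides at half-integer coordinates. Let $Q'\subset Q$ be the square of side $2r+1$ at one of its corners, and let $x$ be the center of $Q'$. Compare the images $1/2+\delta1_Q$ and $1/2+\delta1_{Q\setminus Q'}$.

They differ by $\delta$ at $(2r+1)^2$ pixels, including $x$. For $\delta=2c/r$ with $c$ small, Pinsker's inequality shows that the two laws of the data have total variation distance at most $1/2$. Under one of them, the error at $x$ is therefore at least $\delta/2$ with probability at least $1/4$. $\square$

PROOF OF COROLLARY 1. The upper bounds follow from Theorems 1 and 4 and from $\sqrt{R_0}\le b+\sqrt{R_b}$. The lower bound is Huber's argument [15]. The function
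$$
h(y)=(1-\varepsilon)\max\{f(y-\tfrac12-b),\,f(y-\tfrac12+b)\}
$$
has integral $2(1-\varepsilon)F(b)=1$. With suitable outliers, both constant images $1/2+b$ and $1/2-b$ therefore produce i.i.d. data with density $h$. The two mean squared errors of any estimator add up to at least $2b^2$. $\square$
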